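# A (7/3 + ε)-Approximation for Fair Correlation Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized polynomial-time $(7/3+\varepsilon)$-approximation for correlation clustering under proportional fairness. The number of colors and their proportions are arbitrary, and every output cluster is exactly fair. For $C$ colors, the best previous ratios were polynomial in $C$. The same ratio holds when no color may exceed a $1/t$ fraction of a cluster, for fixed $t$ and any number of colors. It also holds for fixed upper and lower bounds on a fixed number of colors.

The algorithm samples whole fair clusters from a fractional solution by min-hashing and then resolves their overlaps. The analysis charges the overlaps to the fractional cost, using a cubic inequality that every partition satisfies.

## 1 Introduction

Correlation clustering asks for a partition that contradicts as few pairwise similarity judgments as possible [5]. In the fair version, vertices have colors, and each cluster must contain an acceptable mix of colors [12].

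Ahmadian, Epasto, Kumar and Mahdian [2] approached the fair problem by contracting small fair sets, called fairlets, and clustering the contracted graph. With each color limited to an $\alpha$ fraction of a cluster, they obtained ratio $256$ for $\alpha=1/2$ and $O(C^2)$ for $\alpha=1/C$. For $\alpha=1/t$ they obtained $O(t\gamma)$, given a $\gamma$-approximation for a median-type fairlet problem.

Chakraborty, Chatterjee, Das and Nguyen [9] instead move an unconstrained clustering to a nearby fair one. Their ratios are $O(C^{1.6}\log^{2.81}C)$ for equal color classes and $O(C^{3.81})$ for arbitrary proportions. Their reduction combines factors $\beta$ and $\gamma$ for the two steps into $\beta+\gamma+\beta\gamma$, so it gives $3$ even if both steps are solved exactly. For two equal color classes, where $\gamma=1$ [10], it currently gives about $3.67$.

We optimize over fair clusters directly and obtain $7/3+\varepsilon$ for all proportions and any number of colors (Theorem 5.1). We obtain the same ratio for $\alpha=1/2$ and for every fixed $\alpha=1/t$ (Theorem 5.2).

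**Related work.**

*Correlation clustering.* There is a deterministic $2.06$-approximation [11]. Stronger relaxations give ratios below $2$ [13]. In particular, the cluster LP of Cao et al. gives $1.485+\varepsilon$ [7] and $1.3865+\varepsilon$ [15], and a recent preprint goes slightly below $4/3$ [17].

*Fairness in correlation clustering.* Ahmadi et al. [1] give ratio $O(p^2)$ for two colors in proportion $1:p$. LP-based algorithms appear in [3, 14]. The algorithm of [3] handles general upper bounds but may violate them.

*Borrowed techniques.* Our fractional solutions are solutions of the cluster LP [7]. Inequality (1) below is an average of three-point Sherali–Adams constraints, as used in [13]. We also use min-hashing [6], linearization by sampling [4], dependent rounding [16], and the round-or-cut method [8]. Treating near-cliques separately from clusters that can afford an additive error follows [7, 15].

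## 2 Problem Statement

**Correlation clustering.** The input is a complete graph on a set $V$ of $n$ vertices, with each edge positive or negative. A partition pays one for each positive edge it cuts and each negative edge it does not cut.

Let $N(v)$ consist of $v$ and its positive neighbors, and let $A$ be the matrix with rows $\mathbf 1_{N(v)}$. Put $a(S)=\mathbf 1_S^\top A\mathbf 1_S$, $\operatorname{vol}(S)=\sum_{v\in S}|N(v)|$, and
$$\mu(S)=\sum_{v\in S}|N(v)\triangle S|=\operatorname{vol}(S)+|S|^2-2a(S).$$
The sum of $\mu$ over the clusters of a partition is twice its cost.

**Fairness constraints.** The color classes $V_1,\dots,V_C$ partition $V$. We consider three definitions of a fair set $S$, each imposed for every color $c$.

- *Proportional:* $|S\cap V_c|=|S||V_c|/n$. This includes the case $\alpha=1/C$.
- *Capped:* $|S\cap V_c|\le |S|/t$ for an integer $t$.
- *Two-sided:* $\beta_c|S|\le|S\cap V_c|\le\alpha_c|S|$.

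The goal is a cheapest partition into fair sets. One exists exactly when $V$ is fair, which we assume. Fix an optimal fair clustering $\mathcal O$ and let $W=\sum_{O\in\mathcal O}\mu(O)$. If $W=0$, the components of the positive graph are optimal, so we assume $W>0$.

We write $\chi(S)=(|S\cap V_1|,\dots,|S\cap V_C|,|S|)$ and extend $\chi$ linearly to $\mathbb R^V$. Unmarked norms are Euclidean, and $\operatorname{Var}X=\mathbb E\|X-\mathbb EX\|^2$. The accuracy $\delta\le1/4$ is a constant with $1/\delta$ an integer. The notation $O(\cdot)$ hides absolute constants, while the degrees of polynomial bounds may depend on $\delta$.

## 3 Overview of Results

We prove one theorem for a class of constraints. Section 5 checks that the three definitions belong to it.

**Admissible constraints.** A *profile* consists of a size $s\ge1$ and integer lower and upper bounds on each color count. A constraint is *$M$-admissible* if the following hold, with all objects computable in polynomial time.

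- **(F1)** There is a list of profiles such that a nonempty set is fair exactly when it satisfies one of them.
- **(F2)** Every fair set splits into members of a designated family of fair sets, the *fairlets*. These have size at most $f$, where $f\le M|S|$ for every nonempty fair $S$.
- **(F3)** There is a list $\Lambda$ of linear functions with $|\lambda(y)|\le M\|y\|$. For fair $S$, the value $\lambda(S):=\lambda(\chi(S))$ is a nonnegative integer multiple of $f/M$. Every *ladder* has length at most $M$. Here a ladder is a sequence of pairs $(\lambda_j,P_j)$, with $\lambda_j\in\Lambda$ and $P_j$ a fairlet, such that $\lambda_j(P_j)>0$ and $\lambda_j(P_{j'})=0$ for $j'<j$.
- **(F4)** Suppose that fair, possibly overlapping sets $S_j$ satisfy $\sum_j\lambda(S_j)\le\lambda(V)$ for all $\lambda\in\Lambda$. Then any disjoint sets $T_j\subseteq S_j$ extend to disjoint fair sets of sizes $|S_j|$ whose union has a fair complement.

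For proportional fairness, $\Lambda$ contains only the size function.

**Fractional clusterings.** A *fractional clustering* $z$ is a list of nonempty sets with weights $z_S\ge0$ such that $\sum_{S\ni v}z_S=1$ for all $v$. Repeated sets are allowed. For a set function $F$, write $F(z)=\sum_Sz_SF(S)$.

For an ordered pair $(S,S')$ we always write
$$i=|S\cap S'|,\qquad p=|S\setminus S'|,\qquad q=|S'\setminus S|,\qquad J=\frac{i}{i+p+q}.$$
Double sums range over ordered pairs and include the diagonal. Define
$$\psi(S,S')=\frac{ip(i-p)}{|S|},\qquad \Psi(z)=\sum_{S,S'}z_Sz_{S'}\psi(S,S').$$
For every nonempty $S$,
$$\sum_{O\in\mathcal O}\psi(S,O)\le0. \tag{1}$$
Indeed, with $x_O=|S\cap O|/|S|$, the sum is $-|S|^2(1-3\sum x_O^2+2\sum x_O^3)$. The bracket is the probability that three independent uniform points of $S$ lie in distinct clusters.

**Overlaps.** For $v\in S\cap S'$, let $p_v$ and $q_v$ count its positive neighbors in $S\setminus S'$ and $S'\setminus S$. Define
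$$\ell(S,S')=\min\Big\{\sum_{v\in S\cap S'}\big(i+2\min(q_v,p_v+i)\big),\ \sum_{v\in S\cap S'}\big(i+2\min(p_v,q_v+i)\big)\Big\}.$$
Note that $\ell\le i(i+p+q)$, so $J\ell\le i^2$. The constant $7/3$ comes from the following lemma.

**Lemma 3.1.** *One can efficiently divide $S\cap S'$ between $S$ and $S'$ so that $a(S)+a(S')$ decreases by at most $\ell(S,S')$. Every fractional clustering satisfies*
$$\sum_{S,S'}z_Sz_{S'}(1-J)\,\ell(S,S')\le\tfrac43\mu(z)+\tfrac23\Psi(z), \tag{2}$$
$$|\Psi(z)|\le\tfrac12\sum_{S,S'}z_Sz_{S'}\,i(p+q)\le\mu(z). \tag{3}$$

The left side of (2) will be the cost of resolving overlaps. We use (1) to remove the term $\Psi(z)$, which leaves a total of $1+4/3$ times the optimum.

**Samplers.** A *sampler* outputs random fair sets $S_j$ and disjoint subsets $T_j\subseteq S_j$. Each $S_j$ has an integer *level* $k\ge0$ with $|S_j|\le2^k$. Let $X_k$ be the sum of $\chi(S_j)$ over level $k$, and put
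$$Y=\operatorname{vol}(V)+\sum_j|S_j|^2-2\sum_ja(T_j).$$
We have $Y\ge0$, because $a(T_j)\le\min(\operatorname{vol}(T_j),|S_j|^2)$. The sampler is *good* if:

- **(S1)** $\mathbb EY\le(7/3+O(\delta))W$.
- **(S2)** The $X_k$ are independent, their means are known and sum to $\chi(V)$, and $\sum_k4^k\operatorname{Var}X_k=O(\delta^2W^2)$.

> **Algorithm 1.** For each guess described in Section 4.1:
> 1. Compute a fractional clustering $z$ of fair sets (Lemma 4.3).
> 2. Select sets from $z$ and resolve their overlaps (Section 4.2).
> 3. Delete fairlets until (F4) applies, and complete the clustering (Lemma 3.3).
>
> Repeat steps 2 and 3 $n$ times. Return the cheapest fair clustering found, or $\{V\}$ if there is none.

**Lemma 3.2.** *One can construct in polynomial time a list of polynomial-time samplers, at least one of which is good.*

**Lemma 3.3.** *With probability at least $\sqrt\delta/2-O(\delta)$, the output of a good sampler can be converted in polynomial time into a fair clustering of total $\mu$-value at most $(7/3+O(M^5\sqrt\delta))W$.*

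Lemma 3.2 is proved in Section 4, and Lemmas 3.1 and 3.3 in Appendix A.

**Theorem 3.4.** *For fixed $M$ and $\varepsilon>0$, correlation clustering under an $M$-admissible constraint has a randomized polynomial-time algorithm whose output is always fair and, with high probability, is a $(7/3+\varepsilon)$-approximation.*

*Proof.* Take $\delta$ to be a sufficiently small multiple of $\varepsilon^2/M^{10}$. By Lemmas 3.2 and 3.3, each trial with the good sampler succeeds with constant probability. All $n$ trials fail with exponentially small probability. ∎

## 4 Constructing the Sampler

### 4.1 The relaxation

**Guesses.** Compute an unconstrained clustering $\mathcal D$ of $\mu$-value at most $3W$, using [11]. Write $\mathcal D(v)$ and $\mathcal O(v)$ for the clusters containing $v$. The triangle inequality gives $\sum_v|\mathcal D(v)\triangle\mathcal O(v)|\le4W$.

Match $O\in\mathcal O$ to $K\in\mathcal D$ if $|O\triangle K|\le\delta|K|$. Each then contains more than half of the other, so this is a matching. We call such a cluster $O=O_K$ *regular*. Then
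$$\sum_{K\text{ matched}}|K||O_K\triangle K|\le8W,\qquad \sum_{O\text{ irregular}}|O|^2\le\frac{8W}\delta,\qquad \sum_{K\text{ unmatched}}|K|^2\le\frac{4W}\delta. \tag{4}$$
The first bound counts the vertices of $O_K\cap K$. For the others, an unmatched pair has $|O\triangle K|>\delta|K|$, and hence also $|O|\le2|O\triangle K|/\delta$.

Consider the thresholds $\tau=2^{-j}\delta\sqrt W$ for $1\le j\le\delta^{-2}$. Those below $|O|$ sum to at most $2|O|$. By (4) and averaging, one of them satisfies
$$\tau\sum_{O\text{ irregular},\,|O|>\tau}|O|\le16\delta W. \tag{5}$$
Fix this $\tau$, and label the optimal clusters as follows.

- Irregular clusters larger than $\tau$ have the label *big*. Let $h$ be their number.
- A matched $K$ with $|K|>\tau$ is an *anchor*, and $O_K$ has the label $K$. The anchor is *heavy* if $|K||O_K\triangle K|>\delta^2W$, and *light* otherwise.
- All remaining clusters have the label *free*. Their sizes are at most $2\tau$.

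We guess $W$, $\tau$, $h$ and the following data.

1. The unmatched clusters of $\mathcal D$ larger than $\tau$. This determines the anchors.
2. The heavy anchors, each with a profile from (F1) satisfied by $O_K$.
3. The set $O_K$ for each anchor with $|K|>\delta^2W$. These sets differ from their anchors in at most $8/\delta^2$ places in total.
4. A profile from (F1) for each big cluster $O$, tightened as follows. With $\eta=\delta^4/h$, color counts exceeding $\eta|O|$ are fixed exactly, and all others are bounded by $\lfloor\eta|O|\rfloor$.

By (4), the number of objects guessed depends only on $\delta$, so there are polynomially many guesses. We analyze the correct one. Runs on other guesses are abandoned if they fail or exceed the time bound.

**Sketches.** A *sketch* $\sigma$ has a label and one row, or $h$ rows if the label is big. There is no big label when $h=0$. Each row has a profile and a *reference*. A reference is a cluster of $\mathcal D$, a set of fewer than $s_0=(h+2)/\delta^2$ vertices, or a *sample*, meaning a sequence of $\delta^{-4}$ vertices.

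The polytope $Q_\sigma$ has one vector $x^j\in[0,1]^V$ per row. Each vector satisfies its profile fractionally, and $\sum_jx^j\le\mathbf 1_V$. We use the following sketches, omitting those with empty polytopes.

- *Free:* any profile from (F1) of size at most $2\tau$, with any reference.
- *Big:* the guessed profiles, with any references.
- *Anchor $K$:* reference $K$ and a profile from (F1) of size at most $2|K|$. If $K$ is heavy, only the guessed profile is allowed. If $K$ is light, we add the constraint $|K|\|x-\mathbf 1_K\|_1\le\delta^2W$. If $|K|>\delta^2W$, we add $x=\mathbf 1_{O_K}$.

Let $\mathcal P$ consist of the points $(w_\sigma,w_\sigma x_\sigma)_\sigma$ with $w_\sigma\ge0$ and $x_\sigma\in Q_\sigma$ such that each non-free label has total weight one, and
$$\sum_{\sigma,j}w_\sigma x^j_\sigma=\mathbf 1_V,\qquad \sum_K\sum_{\sigma\text{ labeled }K}w_\sigma|K|\|x_\sigma-\mathbf 1_K\|_1\le8W. \tag{6}$$
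Since $\|x-\mathbf 1_K\|_1$ is affine on the cube, $\mathcal P$ is a polytope of polynomial size. Its coordinates lie in $[0,n]$.

The optimum defines a point $P^*\in\mathcal P$. Give $O_K$ the reference $K$. Give an irregular $O$ the reference $O$ if $|O|<s_0$, and otherwise a sample of independent uniform vertices of $O$. Put weight one on the resulting sketches, with rows $\mathbf 1_O$, and average over the samples.

**From sketches to sets.** A *test function* specifies, for each label and row size, a polynomial
$$F(x)=\text{affine}(x)-b\,x^\top Ax+\sum_T\omega_T\,\varphi_T(x(T))$$
with polynomially bounded coefficients. Here $x(T)=\sum_{v\in T}x_v$, $0\le b\le5$, $\omega_T\ge0$, and $\sum_{T\ni v}\omega_T\le1$ for all $v$. Each $\varphi_T$ has degree at most three and satisfies $|\varphi_T''|\le6$ on $[0,|T|]$. Thus the Hessian entries of $F$ are at most $16$ in absolute value on the cube. We write $F(S)=F(\mathbf 1_S)$.

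The next two lemmas are proved in Appendix B.

**Lemma 4.1.** *Given $x\in Q_\sigma$ with $r$ rows, one can compute in polynomial time an explicit distribution over tuples of disjoint sets $(S^j)$ satisfying the profiles, with the following properties. We have $\mathbb E\mathbf 1_{S^j}=x^j$, each $|S^j\cap V_c|$ is the floor or ceiling of $x^j(V_c)$, and every test function satisfies*
$$\mathbb EF(S^j)\le F(x^j)+16(r+1)\sum_vx_v^j(1-x^j_v).$$

Applying this to every sketch, with weight $w_\sigma$, turns $P\in\mathcal P$ into a fractional clustering $z(P)$ of labeled fair sets.

**Lemma 4.2.** *For each test function $F$ one can compute convex quadratics $\widehat F_\sigma$ on $Q_\sigma$, with polynomially bounded coefficients, such that $\widehat F(P)=\sum_\sigma w_\sigma\widehat F_\sigma(x_\sigma)$ satisfies*
$$F(z(P))\le\widehat F(P)\quad\text{for all }P\in\mathcal P,\qquad \widehat F(P^*)\le\sum_{O\in\mathcal O}F(O)+c_0\delta W.$$
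*Here $c_0$ is an absolute constant.*

To control overlaps between labels, define $\Pi(S)=|S\setminus K|^2$ if $S$ has an anchor label $K$. Otherwise let $\Pi(S)=\sum_{K\text{ anchor}}|S\cap K|^2$.

**Lemma 4.3.** *One can find in polynomial time a point $P\in\mathcal P$ such that $z=z(P)$ satisfies*
$$\tfrac73\mu(z)+\tfrac23\Psi(z)\le\big(\tfrac73+O(\delta)\big)W,\qquad \Pi(z)=O(\delta W).$$

*Proof.* Maintain a list of linear cuts satisfied by $P^*$. Let $P$ be the minimum-norm point of $\mathcal P$ satisfying them, found by convex quadratic programming. Put $z=z(P)$ and consider the test functions
$$F_1(S)=\tfrac73\mu(S)+\tfrac23\sum_Tz_T\psi(T,S),\qquad F_2(S)=\Pi(S).$$
By (1), $\sum_OF_1(O)\le\frac73W$. By (4), $\sum_OF_2(O)\le\sum_K|O_K\triangle K|^2\le8\delta W$. So $\widehat F_j(P^*)\le\theta_j$, where $\theta_1=(\frac73+c_0\delta)W$ and $\theta_2=(8+c_0)\delta W$.

If $F_j(z)\le\theta_j+\delta W$ for both $j$, we are done. Otherwise $\widehat F_j(P)>\theta_j+\delta W$ for some $j$. In the inequality $\widehat F_j\le\theta_j$, replace each quadratic by its tangent at $x_\sigma$, using any point of $Q_\sigma$ when $w_\sigma=0$. The result is a linear cut that $P^*$ satisfies and $P$ violates by at least $\delta W$.

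Relax this cut by $\delta W/3$ and round its coefficients to a sufficiently fine inverse-polynomial precision. It remains valid for $P^*$, and $P$ is at inverse-polynomial distance from its halfspace. The next point $P'$ satisfies $\|P'\|^2\ge\|P\|^2+\|P'-P\|^2$. All these norms are at most $\|P^*\|$, so there are polynomially many iterations. ∎

### 4.2 Selecting sets

*Proof of Lemma 3.2.* Take $z$ from Lemma 4.3. By (3), $\mu(z)=O(W)$. Treat the labels independently.

- For each non-free label, draw a sketch with probability $w_\sigma$, and draw its sets from Lemma 4.1.
- For the free label, order $V$ uniformly at random and group the free sets by their first vertex. Each group has weight at most one. Independently in each group, select at most one set, choosing $S$ with probability $z_S$.

Every set is selected with probability $z_S$. Two distinct free sets are both selected with probability $z_Sz_{S'}(1-J)$.

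Apply the division of Lemma 3.1 to every intersecting pair of selected sets. Let $T_j$ be $S_j$ without the vertices it gives up in any of these divisions. The $T_j$ are disjoint.

*Property (S1).* Let $\Xi=\sum z_Sz_{S'}i^2$, summed over pairs with different labels. If $S$ has an anchor label $K$, then
$$i^2\le2|S'\cap K|^2+2|S'\cap(S\setminus K)|^2.$$
Sum this with weights over all such $S$ and all $S'$ with a different label. The first term contributes at most $2\Pi(z)$, since each anchor has weight one and the anchors are disjoint. So does the second, since $\sum_{S'}z_{S'}|S'\cap U|^2\le|U|^2$ for every $U$.

A pair of a big and a free set has $i\le2\tau$. Counting both orders and using (5),
$$\Xi\le8\Pi(z)+4\tau\sum_{O\text{ big}}|O|=O(\delta W).$$

The loss $a(S)-a(S\setminus U)$ is subadditive in $U$. Two selected sets with the same non-free label are disjoint. For different labels we use $\ell\le(1-J)\ell+i^2$. Therefore
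$$\mathbb EY\le\mu(z)+\sum_{S,S'}z_Sz_{S'}(1-J)\ell(S,S')+\Xi\le\tfrac73\mu(z)+\tfrac23\Psi(z)+\Xi,$$
which proves (S1).

*Property (S2).* Assign all sets of a label to the least level $k$ with $2^k$ at least $2\tau$ for the free label, $2|K|$ for an anchor $K$, and $\sqrt{8W/\delta}$ for the big label. Independence and the means are immediate. We bound the variance of the total $\chi$-vector of each label.

*Free label.* The conditional mean does not depend on the order. Writing $\chi=\chi(S)$ and $\chi'=\chi(S')$, the variance is
$$\sum_{S\text{ free},\,S'}z_Sz_{S'}\frac{i}{|S|}\|\chi\|^2-\sum_{S,S'\text{ free}}z_Sz_{S'}J\langle\chi,\chi'\rangle.$$
We have $\|\chi\|\le\sqrt2|S|$ and $\|\chi-\chi'\|\le\sqrt2(p+q)$. For non-free $S'$, the coefficient of $z_Sz_{S'}$ is thus at most $2i^2+2ip$. For free $S'$, it is
$$i\Big\langle\chi,\frac\chi{|S|}-\frac{\chi'}{|S\cup S'|}\Big\rangle\le4i(p+q).$$
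By (3), the variance is at most $2\Xi+8\mu(z)=O(W)$. If free sets exist, their level has $4^k\le16\tau^2\le16\delta^2W$.

*Anchors.* An anchor with $|K|>\delta^2W$ has variance zero. For the others, put $m_\sigma=\|x_\sigma-\mathbf 1_K\|_1$. Given $\sigma$, the variance is at most $m_\sigma$, by the floor-or-ceiling property. A heavy anchor has only one sketch. For a light anchor, the choice of sketch adds at most $2\mathbb Em_\sigma^2$. In both cases, $|K|^2$ times the variance is at most $3\delta^2W|K|\,\mathbb Em_\sigma$. By (6), these terms sum to $O(\delta^2W^2)$.

*Big label.* For a row of size $s_j$, the coordinates of $\chi$ that were not fixed have squared norm at most $\eta s_j^2$. The variance is therefore at most $\eta h\sum_js_j^2\le8\delta^3W$, while $4^k\le32W/\delta$. ∎

## 5 Algorithms for Specific Constraints

### 5.1 Proportional fairness

Let $g=\gcd(|V_1|,\dots,|V_C|)$ and $f=n/g$. A set is fair exactly when its $\chi$-vector is an integer multiple of $\chi(V)/g$. Take the fair sets of size $f$ as fairlets, and let $\Lambda$ contain only the size function. Then (F1)–(F3) hold with $M=1$.

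If $\sum_j|S_j|\le n$, the sets $S_j$ together demand at most $|V_c|$ vertices of each color $c$. So each $T_j$ can be filled to the color counts of $S_j$, and the remainder is proportional. This proves (F4), and Theorem 3.4 applies.

**Theorem 5.1.** *For every fixed $\varepsilon>0$, proportionally fair correlation clustering has a randomized polynomial-time $(7/3+\varepsilon)$-approximation. The number of colors and their proportions are part of the input.*

### 5.2 $\alpha=1/t$

**Theorem 5.2.** *For every fixed integer $t\ge2$ and $\varepsilon>0$, fair correlation clustering with $\alpha=1/t$ has a randomized polynomial-time $(7/3+\varepsilon)$-approximation. The number of colors is part of the input.*

*Proof.* We verify admissibility with $f=M=4t$. For (F1), use each size $s$ with caps $\lfloor s/t\rfloor$. The fairlets are the sets with distinct colors and size in $[t,2t)$. As in [2], a fair set of size $s$ splits into fairlets if we sort it by color and deal it cyclically into $\lfloor s/t\rfloor$ parts. This gives (F2).

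For a set $\Gamma$ of colors, write $V_\Gamma=\bigcup_{c\in\Gamma}V_c$. Let $\Lambda$ contain
$$\lambda_c(S)=|S|-t|S\cap V_c|\ \text{ for all }c,\qquad \lambda_\Gamma(S)=|S|-|S\cap V_\Gamma|\ \text{ for }|\Gamma|<2t.$$
The norm and integrality conditions in (F3) are immediate.

In a ladder of functions $\lambda_\Gamma$, each fairlet brings a new color, and the last $\Gamma$ contains all earlier colors. So its length is at most $2t$. In a ladder of two or more functions $\lambda_c$, the colors are distinct, and all but the first occur in $P_1$, which has size $t$. Hence every ladder has length at most $3t+1\le M$.

For (F4), put $s_j=|S_j|$, $s_0=n-\sum_{j\ge1}s_j$, and $r_c=|V_c|-\sum_j|S_j\cap V_c|$. The hypotheses say that $r_c\le s_0/t$, and that $\sum_{c\in\Gamma}r_c\le s_0$ whenever $|\Gamma|<2t$. Taking $\Gamma=\emptyset$ gives $s_0\ge0$. If $s_0>0$, some $r_c$ is positive, so $s_0\ge t$.

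Set $T_0=\emptyset$ and $k_j=\lfloor s_j/t\rfloor$. We must distribute $U=V\setminus\bigcup_jT_j$ so that bin $j\ge0$ gets $s_j-|T_j|$ vertices, with at most $k_j-|T_j\cap V_c|$ of color $c$. By max-flow min-cut, it suffices that every $\Gamma$ satisfies
$$|U\cap V_\Gamma|\le\sum_{j\ge0}\min\big(s_j-|T_j|,\ |\Gamma|k_j-|T_j\cap V_\Gamma|\big).$$
If $|\Gamma|\ge2t$, the right side equals $|U|$, because $2tk_j\ge s_j$. Otherwise, term $j\ge1$ is at least $|(S_j\setminus T_j)\cap V_\Gamma|$, and term $0$ is at least $\sum_{c\in\Gamma}r_c$. These lower bounds sum to $|U\cap V_\Gamma|$. ∎

### 5.3 Upper and lower bounds

**Theorem 5.3.** *For fixed $C$, fixed rational bounds $\beta_c\le\alpha_c$, and fixed $\varepsilon>0$, the two-sided problem has a randomized polynomial-time $(7/3+\varepsilon)$-approximation.*

*Proof.* Use the fair count vectors as profiles. They are the integer points of a fixed rational cone, so by Gordan's lemma they have a fixed finite set of generators. These define the fairlets, and a decomposition can be found by dynamic programming.

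Let $\Lambda$ contain the color counts and the slacks of the $2C$ bounds. A ladder cannot repeat a function, so (F2) and (F3) hold for a constant $M$. In (F4), the vector $\chi(V)-\sum_j\chi(S_j)$ lies in the cone, so we can fill the sets color by color. ∎

## 6 Conclusions

Exactly fair correlation clustering admits the ratio $7/3+\varepsilon$, whatever the number of colors and their proportions. We do not know whether this ratio is optimal, and our analysis does not reach $2$. The result is theoretical, since the exponent of the running time is exponential in a polynomial of $M/\varepsilon$. For the same reason, Theorem 5.2 does not cover the case where $t$ is part of the input.

## A Deferred Proofs of Section 3

We begin with an elementary inequality.

**Lemma A.1.** *For $p,q\ge0$, put $\sigma=p+q$, $u=1+\sigma$ and $g=\sigma/u$. There is $\theta\in[0,1]$, depending only on $p$ and $q$, such that for all $0\le x\le p$ and $0\le y\le q$,*
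$$g\big[1+2\theta\min(y,x+1)+2(1-\theta)\min(x,y+1)\big]\le\frac\sigma3+\frac23\Big(\frac p{1+p}+\frac q{1+q}\Big)+\frac{8xy}{3(2+x+y)}.$$

*Proof.* The case $\sigma=0$ is trivial. We may assume $|x-y|\le1$. Indeed, lowering the larger variable until this holds leaves the left side unchanged and does not increase the right side. The two minima are then $y$ and $x$.

By Cauchy–Schwarz,
$$\begin{aligned}\frac\sigma3+\frac23\Big(\frac p{1+p}+\frac q{1+q}\Big)-g&=\frac13\Big(\frac{p^2}{1+p}+\frac{q^2}{1+q}\Big)+\frac{pq}u\Big(\frac1{1+p}+\frac1{1+q}\Big)\\&\ge\frac{\sigma^2/3+4pq/u}{u+1}=:B.\end{aligned}$$
It remains to show that
$$H:=2g\big(\theta y+(1-\theta)x\big)-\frac{8xy}{3(2+x+y)}\le B.$$

**Case 1: $u\le3$.** Take $\theta=p/\sigma$. Then
$$H\le\frac{2(py+qx)}u-\frac{8xy}{3(u+1)}.$$
This bilinear function is maximized at a corner of $[0,p]\times[0,q]$. Its corner values are $0$, $\frac{2pq}u$ and $\frac{4pq(u+3)}{3u(u+1)}$. The last is the largest because $u\le3$, and it is at most $B$ because $\sigma^2\ge4pq$.

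**Case 2: $u\ge3$.** Put $\Delta=p-q$, $d=x-y$, $s=x+y$ and $e=\sigma-s$. Then $e\ge|d-\Delta|$ and $|d|\le m:=\min(1,s)$. Take
$$\theta=\frac12+\frac{\nu\Delta}{2g},\qquad \nu=\frac{2/3+1/u}{u+1}.$$
Since $\nu\le1/u$, we have $\theta\in[0,1]$. With $G(s)=gs-\frac{2s^2}{3(2+s)}$,
$$H=G(s)-\nu\Delta d+\frac{2d^2}{3(2+s)},\qquad B=G(\sigma)-\frac{\Delta^2}{u(u+1)}.$$
Also $G(\sigma)-G(s)=e\big[g-\frac23+\frac{8}{3(2+s)(u+1)}\big]$. Hence
$$(u+1)(B-H)=e\Big[\frac{u-2}3-\frac1u+\frac{8-2d^2}{3(2+s)}\Big]-(d-\Delta)\Big(\frac{2d}3-\frac\Delta u\Big).$$
Now use $\big|\frac{2d}3-\frac\Delta u\big|\le\big(\frac23-\frac1u\big)m+\frac eu$ and $e=u-1-s$. The right side is at least $eD/3$, where
$$D=u-5+\frac{8-2m^2}{2+s}-2m+\frac{3(m+s)}u.$$
If $s\le1$, then
$$D=u-1-s\Big(4-\frac6u\Big)\ge\frac{(u-2)(u-3)}u\ge0.$$
If $s\ge1$, then
$$D=\frac{(u-3)(u-1-s)}u+\frac{s(s-1)}{2+s}\ge0.\qquad∎$$

*Proof of Lemma 3.1.* Let $I=S\cap S'$. Give a subset $U\subseteq I$ to $S'$ and the rest to $S$. The decrease in $a(S)+a(S')$ is
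$$2a(I)-a(U)-a(I\setminus U)+2\sum_{v\in U}p_v+2\sum_{v\in I\setminus U}q_v\ \le\ i^2+2\sum_{v\in U}(p_v+i)+2\sum_{v\in I\setminus U}q_v.$$
Taking $U=\{v\in I:p_v+i<q_v\}$ gives the first expression in $\ell$. The second is symmetric.

For each $v$, let $\mathbb E_v$ denote expectation over two independent sets $S,S'\ni v$ drawn according to $z$. Thus $\sum_{S,S'}z_Sz_{S'}\sum_{v\in I}=\sum_v\mathbb E_v$. Put $i_v=|N(v)\cap I|$ and $o_v=|N(v)\setminus(S\cup S')|$. Averaging $|N(v)\triangle S|$ and $|N(v)\triangle S'|$ gives
$$\mu(z)=\sum_v\mathbb E_v\Big[\frac{p+q}2+(i-i_v)+o_v\Big]. \tag{7}$$
By symmetry between $S$ and $S'$,
$$\Psi(z)=\sum_v\mathbb E_v\frac{p(i-p)}{i+p}=\sum_v\mathbb E_v\Big[\frac{pi}{i+p}+\frac{qi}{i+q}-\frac{p+q}2\Big]. \tag{8}$$
These identities imply (3).

Next fix $v$, and let $n_S=|N(v)\cap S|\ge1$. Cauchy–Schwarz, applied to the vector $\mathbb E_v[\mathbf 1_{N(v)\cap S}/\sqrt{n_S}]$ on $N(v)$, gives
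$$\mathbb E_v\frac{|N(v)|\,i_v-n_Sn_{S'}}{\sqrt{n_Sn_{S'}}}\ge0.$$
The numerator equals $o_vi_v-p_vq_v$. Also $i_v\le\sqrt{n_Sn_{S'}}\le i+(p_v+q_v)/2$. Therefore
$$\mathbb E_vo_v\ge\mathbb E_v\frac{2p_vq_v}{2i+p_v+q_v}.$$
Together with (7) and (8), this yields
$$\tfrac43\mu(z)+\tfrac23\Psi(z)\ge\sum_v\mathbb E_v\Big[\frac{p+q}3+\frac23\Big(\frac{pi}{i+p}+\frac{qi}{i+q}\Big)+\frac{8p_vq_v}{3(2i+p_v+q_v)}\Big].$$
For each intersecting pair, apply Lemma A.1 to $(p,q,p_v,q_v)/i$. The weight $\theta$ is the same for all $v\in I$, and $\ell$ is at most the $\theta$-weighted average of its two expressions. So the last bracket, summed over $v\in I$, is at least $(1-J)\ell(S,S')$. This proves (2). ∎

*Proof of Lemma 3.3.* Put $Z=\sqrt\delta\,W$. By (S2),
$$\mathbb E\sum_k4^k\Big\|\sum_{k'\ge k}(X_{k'}-\mathbb EX_{k'})\Big\|^2=O(\delta^2W^2).$$
So, with probability $1-O(\delta)$,
$$\Big\|\sum_{k'\ge k}(X_{k'}-\mathbb EX_{k'})\Big\|\le Z/2^k\quad\text{for all }k. \tag{9}$$
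Split each $S_j$ into fairlets. We will delete some of them, charging $2^k$ for each vertex deleted at level $k$.

Let $\Lambda_k$ consist of the $\lambda\in\Lambda$ with $\sum_{k'\le k}2^{k'}\lambda(\mathbb EX_{k'})\le MZ$, so that $\Lambda_{-1}=\Lambda$. Let $\mathcal A_k$ be the family of fairlets on which some member of $\Lambda_k$ is positive. Both sequences are decreasing. The bound on ladders has three consequences.

- **(a)** Any family of fairlets has a subfamily of size at most $M$ such that each $\lambda$ positive somewhere on the family is positive somewhere on the subfamily. Indeed, greedy selection produces a ladder.
- **(b)** Some subset of $\Lambda_k$ of size at most $M$ already defines $\mathcal A_k$. Here greedy selection produces a ladder in reverse order.
- **(c)** There are at most $M$ levels with $\mathcal A_k\ne\mathcal A_{k-1}$. At each such level, choose a fairlet in $\mathcal A_{k-1}\setminus\mathcal A_k$ and a member of $\Lambda_{k-1}$ positive on it. These pairs form a ladder.

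*First deletion.* At each level $k$, delete all fairlets belonging to $\mathcal A_k$. Consider a maximal run of levels with the same $\mathcal A_k$, and apply (b) at its last level. Each fairlet $P$ deleted in this run has $|P|\le f\le M\lambda(P)$ for one of the chosen functions. The expected charge of the run is therefore at most $M^3Z$. By (c), the total charge $R_1$ has $\mathbb ER_1=O(M^4Z)$.

*Second deletion.* Assume (9). Call $\lambda$ *violated* if its sum over the remaining fairlets exceeds $\lambda(V)$. A function belonging to every $\Lambda_k$ now has sum zero. For any other $\lambda$, let $m=m(\lambda)$ be the first level with $\lambda\notin\Lambda_m$. Then $\sum_{k\le m}\lambda(\mathbb EX_k)>MZ/2^m$, so (9) gives
$$\sum_{k>m}\lambda(X_k)\le\lambda(V),\qquad \sum_{k\ge m}\lambda(X_k)\le\lambda(V)+MZ/2^m.$$
The first deletion removed all contributions to $\lambda$ below level $m$. Hence a violated $\lambda$ has excess at most $MZ/2^m$ and is positive on some remaining fairlet at level $m$. In particular, $\mathcal A_m\ne\mathcal A_{m-1}$.

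Process each of these at most $M$ levels $m$ as follows. While some $\lambda$ with $m(\lambda)=m$ is violated, apply (a) to the remaining fairlets at level $m$ and delete the resulting subfamily. Each excess is a multiple of $f/M$ and falls by at least $f/M$ per round. So there are at most $M^2Z/(2^mf)$ rounds, each with charge at most $2^mMf$. The total charge is $R_2\le M^4Z$.

*Completion.* No function is now violated. Remove from each $T_j$ the vertices deleted from $S_j$. With $R=R_1+R_2$, this lowers $\sum_ja(T_j)$ by at most $2R$. Apply (F4), and split the complement into fairlets.

Let $k_0$ be the lowest level with $\mathbb EX_{k_0}\ne0$. Then $f\le M2^{k_0}$ by (F2). By (9), the complement has at most $(Z+R)/2^{k_0}$ vertices. The squared sizes of its fairlets thus sum to at most $M(Z+R)$. The resulting fair clustering has $\mu$-value at most
$$Y+4R+M(Z+R).$$
The variable $Y+(M+4)R_1$ is nonnegative. By Markov's inequality, it is at most $1+\sqrt\delta$ times its mean with probability at least $\sqrt\delta/2$. Intersecting this event with (9) and using (S1) proves the lemma. ∎

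## B Deferred Proofs of Section 4

*Proof of Lemma 4.1.* Add a dummy row $x^0=\mathbf 1_V-\sum_jx^j$. Form a network with nodes $v$, $(j,c)$ and $j$. For $v\in V_c$, the edge from $v$ to $(j,c)$ carries $x_v^j$. The edge from $(j,c)$ to $j$ carries $x^j(V_c)$.

All supplies and demands are integers. So, unless the flow is integral, its fractional edges contain an undirected simple cycle. Push flow around this cycle until some edge becomes integral, choosing the direction at random so that the expected change is zero. Repeating this step gives disjoint sets with the required profiles, marginals and color counts.

Deleting the $r+1$ row nodes breaks a simple cycle into at most $r+1$ pieces, each within one color. A step therefore changes $d\le2(r+1)$ coordinates of a given row, each by $\pm\xi$, where $\mathbb E\xi=0$. The expectation of $F(x^j)$ increases by at most $8d^2\,\mathbb E\xi^2$, while that of $\|x^j\|^2$ increases by exactly $d\,\mathbb E\xi^2$. The total increase of $\|x^j\|^2$ is $\sum_vx^j_v(1-x^j_v)$, which gives the inequality.

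To obtain an explicit distribution, apply each step to every point of the current support. Then use Carathéodory's theorem to reduce the support to $O(rn^3)$ points, preserving the expectation of every monomial of degree at most three in each row. This preserves all the expectations used above. The construction does not depend on $F$. ∎

*Proof of Lemma 4.2.* We define a function for each row, and let $\widehat F_\sigma$ be the sum over the rows. Put $\kappa=16(r+1)$, where $r$ is the number of rows of $\sigma$.

*The reference is a set $R$.* With $m=\|x-\mathbf 1_R\|_1$, use
$$F(\mathbf 1_R)+\langle\nabla F(\mathbf 1_R),x-\mathbf 1_R\rangle+8m^2+\kappa m.$$
The Taylor error is at most $8m^2$, and $\sum_vx_v(1-x_v)\le m$. By Lemma 4.1, this function bounds the expected value of $F$ after rounding.

At $P^*$, the excess over $F(O)$ is zero when $R=O$. For a regular cluster $O_K$, we have $r=1$ and $m$ is an integer. The excess is then at most $16m^2+32m\le48\delta|K|m$. By (4), these terms sum to $O(\delta W)$.

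*The reference is a sample.* Let $s$ be the row size. Define $\rho\in\mathbb R^V$ by placing mass $\delta^4s$ on each sample entry, and let $\rho_T=\min(\rho(T),|T|)$. Obtain an affine function $L$ from $F$ by replacing $x^\top Ax$ with $x^\top A\rho$, and each $\varphi_T$ with its tangent at $\rho_T$. Since $\|x\|^2\le s$,
$$|F(x)-L(x)|\le\mathcal E(x):=5\delta^2s^2+\frac{5\|A(x-\rho)\|^2}{\delta^2s}+3\sum_T\omega_T\big(x(T)-\rho_T\big)^2.$$
Use the convex function $L+\mathcal E+\kappa s$. By Lemma 4.1, it bounds the expected value of $F$ after rounding.

At $P^*$, the sample is uniform from a cluster $O$ of size $s\ge s_0$, so $\kappa s\le16\delta^2s^2$. For every set $T$, the variable $\rho(T)$ has mean $|O\cap T|$ and variance at most $\delta^4s|O\cap T|$. Truncation at $|T|$ only reduces its error. Hence
$$\mathbb E\|A(\mathbf 1_O-\rho)\|^2\le\delta^4s\operatorname{vol}(O),\qquad \mathbb E\sum_T\omega_T\big(|O\cap T|-\rho_T\big)^2\le\delta^4s^2.$$
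Since $\operatorname{vol}(O)\le s^2+\mu(O)$, the expected excess over $F(O)$ is at most
$$2\,\mathbb E\,\mathcal E(\mathbf 1_O)+\kappa s=O\big(\delta^2(s^2+\mu(O))\big).$$
By (4), the sum over irregular clusters is $O(\delta W)$. ∎
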